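# Multistationarity is ∃ℝ-complete, and the Nondegeneracy Conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deciding whether a mass-action network admits multiple positive steady states is complete for the existential theory of the reals. The same holds for nondegenerate multistationarity and for multistability. We disprove the Nondegeneracy Conjecture of Joshi and Shiu with an explicit network of 8 species and 12 reactions. More generally, for every $q\ge3$ we construct a network that admits at most, and sometimes exactly, $q$ positive steady states, but never three nondegenerate ones. Finally, multistationarity regions realize every finite homotopy type. The general results hold even for networks whose reactions all have the form $A+B\to C+D$.

## 1. Introduction

A network with $n$ species and $m$ reactions has a stoichiometric matrix $N$ and a reactant matrix $M$. For rate constants $\kappa\in\mathbb R^m_{>0}$, its mass-action system is
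$$\dot X=f_\kappa(X)=N(\kappa\star X^M),$$
where $\star$ is the entrywise product. Put $S=\operatorname{im}N$.

A *class* is a nonempty set $(X_0+S)\cap\mathbb R^n_{>0}$. A *steady state* always means a positive zero of $f_\kappa$, and its *corank* is $\dim\ker(Df_\kappa|_S)$. It is *nondegenerate* if the corank is $0$, and *stable* if $Df_\kappa|_S$ is Hurwitz, that is, all its eigenvalues have negative real part.

Following [JS], let $\operatorname{cap}_{\rm pos}(G)$, $\operatorname{cap}_{\rm nondeg}(G)$ and $\operatorname{cap}_{\rm stab}(G)$ be the largest numbers of steady states, nondegenerate steady states and stable steady states in one class, over all $\kappa$. The network $G$ is *multistationary*, *nondegenerately multistationary* or *multistable* if the respective number is at least $2$. The *multistationarity region* $\mathcal R(G)$ is the set of $\kappa$ for which some class contains at least two steady states.

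We call $G$ a *pair network* if every reaction has the form $A+B\to C+D$, with species not necessarily distinct. Such networks are bimolecular and conserve total concentration.

### Previous results

**Deciding multistationarity.** Which networks are multistationary, nondegenerately multistationary, or multistable? These are the guiding questions of [JS]. Feinberg [Fe], Ji [Ji] and others reduced the first question to linear inequalities under structural hypotheses. Checa and Feliu [CF] extended this approach to all augmented vertically parametrized systems. Their linear criterion is always necessary, and it is sufficient when an associated bipartite graph is a forest. In general the questions are decidable by quantifier elimination. I know of no earlier hardness result for them.

**Nondegeneracy.** The Nondegeneracy Conjecture [JS, Conjecture 2.3] states:

> If $\operatorname{cap}_{\rm pos}(G)<\infty$, then $\operatorname{cap}_{\rm pos}(G)=\operatorname{cap}_{\rm nondeg}(G)$.

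It matters because the standard theorems that lift steady states to larger networks require nondegeneracy. It has been proved for certain small networks [JS, SW] and when $\dim S=1$ [LTZ]. Feliu, Henriksson and Pascual-Escudero [FHP] proved the case of two steady states: if $2\le\operatorname{cap}_{\rm pos}(G)<\infty$ and $G$ admits some nondegenerate steady state, then $\operatorname{cap}_{\rm nondeg}(G)\ge2$.

**Topology.** Work on multistationarity regions has concentrated on connectivity. There are sufficient conditions for connectedness [TF, CF], results for particular families [KW], and some disconnected examples [TF, MS].

### New results

**Theorem 1.** Deciding whether a network is multistationary is $\exists\mathbb R$-complete. So are deciding nondegenerate multistationarity and deciding multistability. It is $\exists\mathbb R$-hard even to distinguish between the following two cases for a pair network:

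- the network is multistable;
- for every $\kappa$, every class contains exactly one steady state, and it is nondegenerate.

Here $\exists\mathbb R$ is the class of problems reducible in polynomial time to deciding existential sentences over the ordered field $\mathbb R$. It contains NP, so all three problems are NP-hard.

The criterion of [CF] asks whether at least one member of a possibly exponential family of linear systems is feasible. Each system is computable in polynomial time from the network and a label of polynomial length, consisting of sign patterns and index choices. Every property of this form is in NP. Thus **no criterion of this form characterizes multistationarity for all networks, unless $\mathrm{NP}=\exists\mathbb R$.**

**Theorem 2.**

(a) The following network has $\operatorname{cap}_{\rm pos}=3$ and $\operatorname{cap}_{\rm nondeg}=2$.

$$
\begin{array}{rl}
1.&A+B+E+F+Q\to 3A+3B+2E+2F+Q\\
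2.&C+D+E+F+P\to 3C+3D+2E+2F+P\\
3.&2A+2E\to A+E\\
4.&2A+2F+2Q\to A+2F+2Q\\
5.&2B+2Q\to B+2Q\\
6.&2B+2E+2F\to B+2E+F+P+5Q\\
7.&2C+2P\to C+2P\\
8.&2C+2E+2F\to C+E+2F\\
9.&2D+2F\to D+F+5P+Q\\
10.&2D+2E+2P\to D+2E+2P\\
11.&D+E+P\to D+E\\
12.&B+Q\to B
\end{array}
$$

(b) For every $q\ge3$ there is a pair network with $\operatorname{cap}_{\rm pos}=q$ and $\operatorname{cap}_{\rm nondeg}=2$, all of whose steady states have corank at most $2$.

(c) Suppose that, for some $\kappa$, a network has $\ell$ steady states in one class, each isolated in that class and of corank at most $1$. Then $\operatorname{cap}_{\rm nondeg}\ge\ell$.

Part (b) shows that the theorem of [FHP] extends to no number larger than two. Part (c) contains the case $\dim S=1$ and shows that corank $2$ in (b) is optimal.

**Theorem 3.** Every finite simplicial complex is homotopy equivalent to $\mathcal R(G)$ for some pair network $G$.

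The common difficulty is that all rate constants are free. It is easy to encode a polynomial system by choosing particular rate constants, but each theorem requires control of the steady states for every choice.

Section 2 proves Theorem 2(a) and (c). Section 3 realizes a class of parametrized systems by pair networks and deduces Theorem 2(b). Section 4 encodes a polynomial in such a system. Sections 5 and 6 deduce Theorems 1 and 3.

## 2. The counterexample

### 2.1 A map whose large fibres are entirely singular

Let $\alpha,\beta:(-2,2)\to(0,\infty)$ be smooth functions with positive derivatives. Put
$$\Delta=\{(x,y,z):|x|+|y|<2,\ |x|+|z|<2\},\qquad 
\Gamma(p,y,z)=\Big(1-\frac{y^2}{p^2}\Big)\Big(1-\frac{z^2}{p^2}\Big).$$
Define $\Phi:\Delta\to\mathbb R^3_{>0}$ by
$$\Phi(x,y,z)=\big(\Gamma(2+x,y,z),\ \Gamma(2-x,y,z),\ \alpha(z+x)\,\beta(z-x)\big).\tag{1}$$
We call $\{y=z=0\}$ the *axis*, and write $\chi(x)=\alpha(x)\beta(-x)$.

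**Lemma 4.**

1. On the axis, $\Phi=(1,1,\chi(x))$ and $d\Phi$ has rank $1$. Off the axis, $\Phi_1,\Phi_2<1$.
2. The fibre through a point $(x,y,z)$ off the axis is $\{(x,\pm y,z)\}$.
3. The differential $d\Phi$ is nowhere zero, and it is invertible at $(0,\pm1,0)$.

*Proof.* We have $\partial_z\Phi_3>0$ everywhere. The functions $\Phi_1,\Phi_2$ attain their maximum $1$ exactly on the axis. This gives item 1 and the first half of item 3.

At $(0,\pm1,0)$ we have
$$\partial_z\Phi_1=\partial_z\Phi_2=0,\qquad \partial_x\Phi_1=-\partial_x\Phi_2\ne0,\qquad \partial_y\Phi_1=\partial_y\Phi_2\ne0.$$
Hence $d\Phi$ is invertible there.

For item 2, fix $0<a<1$. If $|y|,|z|<p$ and $\Gamma(p,y,z)=a$, then $(p,z)$ lies in the convex cone
$$\mathcal K_a=\{(p,z):p>0,\ z^2\le(1-a)p^2\},$$
and
$$y^2+z^2=R_a(p,z):=p^2+z^2-\frac{ap^4}{p^2-z^2}.$$
On $\mathcal K_a$ put $\vartheta=ap^2/(p^2-z^2)\in(0,1]$. Differentiation gives
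$$(\partial_p\pm\partial_z)R_a=\frac{2}{p\pm z}\Big[(1-\vartheta)(p\pm z)^2+\vartheta z^2\Big]>0.$$
The inequality is strict because $\vartheta=1$ forces $z\neq0$. Integrating along a segment, we obtain for distinct points of $\mathcal K_a$:
$$p'-p\ge|z'-z|\quad\Longrightarrow\quad R_a(p',z')>R_a(p,z).\tag{2}$$

Now let $\Phi(x,y,z)=\Phi(x',y',z')$, with the points off the axis. Suppose that $(x,z)\ne(x',z')$, say with $x'\ge x$. The third coordinates of the images agree and $\alpha,\beta$ are increasing. So the increments of $z+x$ and $z-x$ are neither both positive nor both negative. Their product is therefore at most $0$, which means
$$x'-x\ge|z'-z|.$$
Applying (2) with $a=\Phi_1$ and $p=2+x$ gives $y'^2+z'^2>y^2+z^2$. Applying it with $a=\Phi_2$ and $p=2-x$, with the two points interchanged, gives the opposite strict inequality. Hence $(x,z)=(x',z')$, and then $y'^2=y^2$. ∎

So every fibre with more than two points consists of critical points.

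### 2.2 Proof of Theorem 2(a)

We parametrize steady states by their reaction rates, as in Clarke's convex coordinates [Cl] and in Gale duality [BS]. Let $w=\kappa\star X^M$. The differential equations are
$$
\begin{aligned}
\dot A&=2w_1-w_3-w_4,&\dot B&=2w_1-w_5-w_6,\\
\dot C&=2w_2-w_7-w_8,&\dot D&=2w_2-w_9-w_{10},\\
\dot E&=w_1+w_2-w_3-w_8,&\dot F&=w_1+w_2-w_6-w_9,\\
\dot P&=w_6+5w_9-w_{11},&\dot Q&=5w_6+w_9-w_{12}.
\end{aligned}
$$
These eight linear forms are independent, so $S=\mathbb R^8$. The positive vectors of $\ker N$ are uniquely written as $\lambda\,\omega(x,y,z)$ with $\lambda>0$ and $(x,y,z)\in\Delta$, where
$$
\begin{aligned}
\omega=\big(&2+x,\ \ 2-x,\ \ 2+x+y,\ \ 2+x-y,\ \ 2+x+z,\ \ 2+x-z,\\
&2-x+y,\ \ 2-x-y,\ \ 2-x+z,\ \ 2-x-z,\ \ 4(3-x+z),\ \ 4(3+x-z)\big).
\end{aligned}
$$
Define
$$I(w)=\Big(\frac{w_3w_4w_5w_6}{w_1^4},\ \frac{w_7w_8w_9w_{10}}{w_2^4},\ \frac{w_5w_{11}^2}{w_{10}w_{12}^2}\Big).$$
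These three monomials have degree zero, and the list of reactants shows that $I(X^M)=(1,1,1)$. Moreover, $I\circ\omega$ is the map $\Phi$ of (1) for
$$\alpha(t)=\frac{2+t}{2-t},\qquad\beta(t)=\Big(\frac{3+t}{3-t}\Big)^2.$$

The reactant complexes $M_1,\dots,M_{12}$ affinely span $\mathbb R^8$. Indeed, the differences $M_4-M_3$, $M_6-M_5$, $M_8-M_7$, $M_{10}-M_9$ are twice
$$F+Q-E,\qquad E+F-Q,\qquad E+F-P,\qquad E+P-F,$$
and these span $E,F,P,Q$. Then $M_5-M_{12}$ gives $B$, and $M_3-M_5$, $M_7-M_5$, $M_9-M_5$ give $A,C,D$.

It follows that $(\lambda,X)\mapsto\lambda^{-1}X^M$ is a diffeomorphism from $\mathbb R^9_{>0}$ onto $I^{-1}(1,1,1)$. In logarithmic coordinates it is an injective linear map between spaces of dimension $9$.

The steady-state condition is $\lambda^{-1}X^M=\omega(x,y,z)/\kappa$. Hence the steady states correspond bijectively to the points of the fibre $\Phi^{-1}(I(\kappa))$.

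This bijection preserves corank. The Jacobian is $N\operatorname{diag}(w)M^\top\operatorname{diag}(X)^{-1}$. So $X\star\eta$ lies in its kernel exactly when
$$M^\top\eta-\tau\mathbf 1=d(\log\omega)(\nu)$$
for some $\tau\in\mathbb R$ and $\nu\in\mathbb R^3$, which are then unique. For a given $\nu$, this equation has a solution $(\eta,\tau)$ exactly when $d\Phi(\nu)=0$, and that solution is unique.

By Lemma 4, $\operatorname{cap}_{\rm nondeg}=2$. It remains to count the fibres on the axis, where
$$\chi(x)=\frac{(2+x)(3-x)^2}{(2-x)(3+x)^2}.$$
For $c>0$, the equation $\chi(x)=c$ is a cubic with leading coefficient $1+c$, so it has at most three roots. For $c=1$ it reads $2x(x^2-3)=0$, and all three roots lie in $(-2,2)$. Hence $\operatorname{cap}_{\rm pos}=3$. ∎

Explicitly, take $\kappa_1=\dots=\kappa_{10}=1$ and $\kappa_{11}=\kappa_{12}=6$. The three steady states have $E=F=P=Q=1$, $B=A$, $D=C$, and
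$$(A,C)=(1,1),\quad\Big(\frac{3+\sqrt3}4,\frac{3-\sqrt3}4\Big),\quad\Big(\frac{3-\sqrt3}4,\frac{3+\sqrt3}4\Big).$$

### 2.3 Proof of Theorem 2(c)

Let $L:\mathbb R^n\to\mathbb R^d$ be a linear surjection with kernel $S$. The derivative of $f_\kappa(X)$ in $\kappa$ maps onto $S$. Hence $\{(\kappa,X)>0:f_\kappa(X)=0\}$ is a real-analytic manifold of dimension $m+d$. On it, consider
$$\pi(\kappa,X)=(\kappa,LX)\in\mathbb R^{m+d}.$$
The fibres of $\pi$ are the sets of steady states in a class, and $\dim\ker d\pi$ is the corank.

Let the given $\ell$ points lie over $p$. Choose $e\neq0$ outside the hyperplanes $\operatorname{im}d\pi$ at those points that have corank $1$. Then $\pi$ is transverse to the line $\{p+\tau e\}$ at all $\ell$ points. Near them, the preimage of this line consists of $\ell$ disjoint analytic arcs.

The steady states are isolated, so $\tau$ is nonconstant on each arc. Thus $\tau=\pm\sigma^r$ for a suitable local coordinate $\sigma$ and some $r\ge1$. For small $\tau_0>0$, each arc has exactly two points with $|\tau|=\tau_0$, and $d\tau\ne0$ at both. These points are nondegenerate, because $\ker d\pi$ is contained in the tangent line of the arc. One of the two fibres over $p\pm\tau_0e$ contains at least $\ell$ of these $2\ell$ points. ∎

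## 3. Realization by pair networks

A *product system* is given by linear forms $\ell_j(\zeta)=\sum_i\ell_{ji}\zeta_i$ with integer coefficients and by an integer matrix $(b_{ij})$. Its equations are
$$\zeta_i=c_i\prod_j\ell_j(\zeta)^{b_{ij}}\qquad(i=1,\dots,n).\tag{3}$$
The parameters $c\in\mathbb R^n_{>0}$ are free. Solutions are sought in
$$\Omega=\{\zeta\in\mathbb R^n_{>0}:\ell_j(\zeta)>0\text{ for all }j\}.$$
The *corank* of a solution is the corank of the Jacobian of (3). The *size* of the system is the number of unknowns and forms, plus $\sum|\ell_{ji}|+\sum|b_{ij}|$.

The system is *single-loop* if, for every $i\ge2$, the forms occurring in equation $i$ involve only $\zeta_1,\dots,\zeta_{i-1}$. Successive substitution then leaves one scalar equation,
$$r(\zeta_1):=c_1\prod_j\ell_j^{b_{1j}}-\zeta_1=0.$$
We call a solution *attracting* if $r'(\zeta_1)<0$.

**Proposition 5.** From a product system one can construct, in time polynomial in its size, a pair network $G$ and a map $\kappa\mapsto c(\kappa)$ with the following properties.

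1. In logarithmic coordinates, $\kappa\mapsto c(\kappa)$ is linear and surjective.
2. For every $\kappa$, the steady states in each class are in corank-preserving bijection with the solutions of (3) for $c(\kappa)$.
3. If the system is single-loop and has two attracting solutions for some $c$, then $G$ is multistable.

*Proof.* We first build a network $G_0$ whose complexes contain at most two molecules. It has main species $Z_1,\dots,Z_n$ and auxiliary species. Brackets denote concentrations, and $k,k'$ denote the rate constants of the reactions under discussion.

**Copying.** Put $n_i=\sum_j|\ell_{ji}|$ and introduce
$$Z_i\to Z_i+W_{i,0},\qquad W_{i,h-1}\to W_{i,h}+T_{i,h}\quad(1\le h\le n_i),\qquad W_{i,n_i}\to0.$$
The list $T_{i,1},\dots,T_{i,n_i}$ contains $|\ell_{ji}|$ copies of a species $L_j$ if $\ell_{ji}>0$, and $|\ell_{ji}|$ copies of a species $L'_j$ if $\ell_{ji}<0$.

Let $\zeta_i$ be the rate of the first reaction, a constant multiple of $[Z_i]$. When the $W_{i,h}$ are at equilibrium, every reaction of this chain has rate exactly $\zeta_i$, whatever the rate constants are.

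**Linear forms.** Add $L_j\to0$. If $\ell_j$ has a negative coefficient, add also $L_j+L'_j\to0$. Split $\ell_j=\ell_j^+-\ell_j^-$ according to the signs of the coefficients. The equilibrium equations are
$$\ell_j^+(\zeta)-k[L_j]-k'[L_j][L_j']=0,\qquad\ell_j^-(\zeta)-k'[L_j][L_j']=0.$$
They have a positive solution exactly when $\ell_j(\zeta)>0$. It is unique, and $[L_j]=\ell_j(\zeta)/k$. The Jacobian block of these two species has negative trace and determinant $kk'[L_j]>0$, so it is Hurwitz. If there is no $L_j'$, the same conclusions hold with the block $(-k)$.

**Products and quotients.** We use a standard division gate (compare [BEHL]). Let each of $U,V$ be some $L_j$, the output of an earlier gate, or the empty complex, which has concentration $1$. For a new species $Y$, add
$$U\to U+Y,\qquad V+Y\to V.$$
At equilibrium $[Y]=(k/k')[U]/[V]$, and the diagonal Jacobian entry is negative. Two divisions give a multiplication. So at most $2\sum_j|b_{ij}|$ gates give a species $Y_i$ with
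$$[Y_i]=(\text{Laurent monomial in }\kappa)\cdot\prod_j\ell_j(\zeta)^{b_{ij}}.$$
For an empty product, $Y_i$ is the empty complex.

**Feedback.** Add $Y_i\to Y_i+Z_i$ and $Z_i\to0$, with rate constants $p_i$ and $d_i$.

For given $\zeta>0$, the auxiliary equations have a positive solution exactly when $\zeta\in\Omega$, and it is unique. Their Jacobian in the auxiliary species is block triangular with Hurwitz diagonal blocks. After these species are eliminated, the right-hand side for $Z_i$ is a positive constant times
$$c_i\prod_j\ell_j^{b_{ij}}-\zeta_i.$$
Here $c_i$ is $p_i/d_i$ times a Laurent monomial in the rate constants of the first three steps. This proves item 1. Taking a Schur complement proves item 2 for $G_0$, since the reaction vectors of $G_0$ span the whole species space.

**Stability in $G_0$.** Suppose the system is single-loop. Delete the row and column of $Z_1$ from the Jacobian at a steady state. The remaining matrix $J_0$ is block triangular with Hurwitz diagonal blocks, because every directed cycle between blocks passes through $Z_1$. The Schur complement $\sigma$ of $J_0$ is a positive multiple of $r'(\zeta_1)$.

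Multiply $p_1$ and $d_1$ by $\eta>0$. The steady states do not change, and the row of $Z_1$ is multiplied by $\eta$. As $\eta\to0$, all eigenvalues but one tend to those of $J_0$. The determinant is $\eta\sigma\det J_0$, so for small $\eta$ the last eigenvalue is real and has the sign of $\sigma$. Thus two attracting solutions give two stable steady states once $\eta$ is small.

**Passing to a pair network.** Add a species $O$ and pad every complex with copies of $O$ until it has exactly two molecules. Call the result $G$. Its classes are the level sets of the total concentration.

Let $f$ be the vector field of $G_0$, let $X$ be the vector of old concentrations, and put $o=[O]$. Then $\dot X=o^2f(X/o)$ and $\dot o=-\mathbf 1^\top\dot X$. The map $\bar X=X/o$ takes each class diffeomorphically onto the positive orthant, and
$$\dot{\bar X}=o\,(\mathrm{Id}+\bar X\mathbf 1^\top)\,f(\bar X).\tag{4}$$
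The matrix in parentheses has determinant $1+\mathbf 1^\top\bar X>0$. So steady states and coranks are preserved, which proves item 2.

Finally, $\epsilon f(\bar X/\epsilon)$ is again a mass-action vector field of $G_0$. Its steady states are those of $f$ multiplied by $\epsilon$, with the same Jacobians. For small $\epsilon$, the matrix in (4) is close to the identity at these points. Hence two stable steady states of $G_0$ give two stable steady states in one class of $G$. ∎

### Proof of Theorem 2(b)

Consider the functions
$$h(x)=n_0+\sum_{j=1}^qn_j\log(j+2+x)\qquad\text{on }(-2,2).$$
If $(n_1,\dots,n_q)\ne0$, then $h'$ is a nonzero rational function whose numerator has degree at most $q-1$. By Rolle's theorem, $h$ takes each value at most $q$ times, counted with multiplicity.

By linear algebra, some nonzero real vector $(n_0,\dots,n_q)$ makes $h$ vanish at $q$ prescribed points. These zeros are simple, so they persist under perturbation. We may therefore take the $n_j$ rational and, after scaling, integral. Both signs occur among $n_1,\dots,n_q$, because $h$ is not monotone. Put
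$$\alpha(t)=\prod_{j\ge1,\ n_j>0}(j+2+t)^{n_j},\qquad\beta(t)=\prod_{j\ge1,\ n_j<0}(j+2-t)^{n_j}.$$
Both functions have positive derivative on $(-2,2)$, and $\chi=e^{h-n_0}$. By Lemma 4, the largest fibre of $\Phi$ has $q$ points, the largest number of regular points in a fibre is $2$, and the corank never exceeds $2$.

Now put $\zeta=\lambda\,(1,\,2+x,\,2+y,\,2+z)$. For each affine factor $a(x,y,z)$ occurring in $\Phi$, the product $\lambda a$ is an integer linear form in $\zeta$. Take these forms together with $\zeta_1,\dots,\zeta_4$. Then $\Omega$ corresponds to $\mathbb R_{>0}\times\Delta$, and
$$\zeta_1=c_1,\qquad\zeta_{i+1}=c_{i+1}\,\zeta_{i+1}\,\Phi_i\quad(i=1,2,3)$$
is a product system. Its solutions correspond, with equal coranks, to the fibre of $\Phi$ over $(c_2^{-1},c_3^{-1},c_4^{-1})$. Apply Proposition 5. ∎

## 4. Encoding a polynomial

Fix a nonzero integer polynomial
$$g(u_1,\dots,u_k)=\sum_\mu a_\mu\,u_{i(\mu,1)}\cdots u_{i(\mu,d_\mu)}.$$
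Put $\Lambda=\sum_\mu|a_\mu|(d_\mu+1)$, and fix an integer $K\ge6\Lambda$.

We build a single-loop system in which the logarithmic slope of the feedback approximately evaluates $g$. The free parameters make each occurrence of a variable $u_i$ behave as an independent quantity. We therefore add a penalty that makes the slope negative unless these quantities nearly agree. The penalty comes from the identity
$$\rho(v)=\frac{v(v+2)^3}{(2v+1)^3},\qquad\varphi(v):=\frac{v\rho'(v)}{\rho(v)}=\frac{2(v-1)^2}{(v+2)(2v+1)}.\tag{5}$$

### The system

The unknowns are, in order, $x,\ s,\ t_0,\dots,t_k$, and $z_{\mu j}$ for $1\le j\le d_\mu$. Put
$$P_{\mu0}=x(x+s),\qquad P_{\mu j}=x+z_{\mu j},\qquad v_0=\frac x{t_0},\qquad v_{\mu j}=\frac{z_{\mu j}}{t_{i(\mu,j)}},$$
and
$$\Theta=\prod_\mu\Big(\frac{P_{\mu d_\mu}}x\Big)^{a_\mu}\cdot\Big[\frac{(x+2s)^2}{x+s}\,\rho(v_0)\prod_{\mu,j}\rho(v_{\mu j})\Big]^{-K}.$$
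The equations are
$$x=c_*\,x\,\Theta,\qquad s=c_s,\qquad t_i=c_i,\qquad z_{\mu j}=c_{\mu j}P_{\mu,j-1}.\tag{6}$$
Since $\rho(z/t)=z(z+2t)^3/\big(t(2z+t)^3\big)$, this is a single-loop product system. Its domain is the whole positive orthant, and its size is polynomial in $k+K$. Let $G_{g,K}$ be the pair network given by Proposition 5.

Write $c'$ for all parameters except $c_*$. For fixed $c'$, the equations other than the first make every unknown a function of $\xi=\log x\in\mathbb R$. Put $\psi(\xi)=\log\Theta$. Then (6) reduces to
$$\psi(\xi)=-\log c_*.\tag{7}$$
A solution is nondegenerate exactly when $\psi'\ne0$, and attracting exactly when $\psi'<0$.

### The slope

Put
$$\varepsilon=\frac x{x+s},\qquad u_i=\frac{t_i}{t_i+t_0},\qquad w_{\mu j}=\frac{z_{\mu j}}{x+z_{\mu j}},\qquad v=(v_0,(v_{\mu j})).$$
The map $(c',\xi)\mapsto(t_0,u,\varepsilon,v)$ is a diffeomorphism onto
$$\mathbb R_{>0}\times(0,1)^k\times(0,1)\times\mathbb R_{>0}^{1+\sum d_\mu}.$$
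To invert it, recover successively $t_i$, $x$, $s$, $z_{\mu j}$ and $c_{\mu j}$. In these coordinates,
$$w_{\mu j}=\frac{v_{\mu j}u_i}{v_{\mu j}u_i+v_0(1-u_i)},\qquad i=i(\mu,j).\tag{8}$$

Let primes denote $d/d\xi$. We have $(\log P_{\mu0})'=1+\varepsilon$ and
$$(\log P_{\mu j})'-1=w_{\mu j}\big((\log P_{\mu,j-1})'-1\big).$$
Therefore
$$(\log P_{\mu j})'=1+\varepsilon\,w_{\mu1}\cdots w_{\mu j},\qquad e_{\mu j}:=(\log v_{\mu j})'=1+\varepsilon\,w_{\mu1}\cdots w_{\mu,j-1}\ge1.$$
The logarithmic derivative of $(x+2s)^2/(x+s)$ is $\varepsilon^2/(2-\varepsilon)$. With (5), this gives
$$\psi'=E(u,\varepsilon,v):=\varepsilon\,\tilde g-KD,\tag{9}$$
where
$$\tilde g=\sum_\mu a_\mu w_{\mu1}\cdots w_{\mu d_\mu},\qquad D=\frac{\varepsilon^2}{2-\varepsilon}+\varphi(v_0)+\sum_{\mu,j}e_{\mu j}\,\varphi(v_{\mu j}).$$

**Lemma 6.** Let $\delta$ be the maximum of $|a-1|/(a+1)$ over the entries $a$ of $v$. Then
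$$E(u,\varepsilon,v)\le\varepsilon\,g(u)-\frac K3(\varepsilon^2+\delta^2).\tag{10}$$
For fixed $u\in(0,1)^k$, there exists $(\varepsilon,v)$ with $E>0$ if and only if $g(u)>0$.

*Proof.* For positive $a,b,c$ we have
$$\Big|\frac a{a+c}-\frac b{b+c}\Big|=\frac{c\,|a-b|}{(a+c)(b+c)}\le\frac{|a-b|}{a+b}.$$
Let $i=i(\mu,j)$. Apply this inequality to $(z_{\mu j},t_i,x)$ and to $(x,t_0,t_i)$. It shows that both $w_{\mu j}$ and $u_i$ lie within $\delta$ of $t_i/(t_i+x)$. Hence $|w_{\mu j}-u_i|\le2\delta$. All these numbers lie in $(0,1)$, so
$$|\tilde g-g(u)|\le2\Lambda\delta.$$

Since $(a+2)(2a+1)\le4(a+1)^2$ and $e_{\mu j}\ge1$, we also have $D\ge(\varepsilon^2+\delta^2)/2$. Therefore
$$E\le\varepsilon g(u)+2\Lambda\varepsilon\delta-\frac K2(\varepsilon^2+\delta^2)\le\varepsilon g(u)-\Big(\frac K2-\Lambda\Big)(\varepsilon^2+\delta^2).$$
This implies (10), as $K\ge6\Lambda$. In particular, $E<0$ whenever $g(u)\le0$.

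At $v=\mathbf 1$, formula (8) gives $E=\varepsilon g(u)-K\varepsilon^2/(2-\varepsilon)$. If $g(u)>0$, this is positive for small $\varepsilon$. ∎

As $\xi\to\pm\infty$ with $c'$ fixed, $v_0$ tends to $\infty$ or $0$, so $\delta\to1$. By (10), $\limsup\psi'\le\Lambda-K/3<0$. Consequently
$$\psi(-\infty)=+\infty,\qquad\psi(+\infty)=-\infty.\tag{11}$$

**Proposition 7.** If $g\le0$ on $(0,1)^k$, then for every $\kappa$ each class of $G_{g,K}$ contains exactly one steady state, and it is nondegenerate. Otherwise $G_{g,K}$ is multistable.

*Proof.* In the first case $\psi'<0$ for all $(c',\xi)$. By (11), equation (7) has exactly one solution, and it is nondegenerate.

In the second case, Lemma 6 gives $c'$ and an interval on which $\psi'>0$. Choose $-\log c_*$ to be a regular value of $\psi$ attained on that interval. By (11), equation (7) has a smallest and a largest solution, and $\psi'<0$ at both. They are distinct, since a solution with $\psi'>0$ lies between them.

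In both cases, Proposition 5 finishes the proof. ∎

## 5. Proof of Theorem 1

**Membership.** Multistationarity is the existential sentence
$$\exists\,\kappa,X,X'>0:\quad f_\kappa(X)=f_\kappa(X')=0,\quad X-X'\in S,\quad X\ne X'.$$
Exponents written in binary are handled by auxiliary variables for repeated squaring.

Let $J$ be the matrix of $Df_\kappa|_S$ in a rational basis of $S$. Nondegeneracy says that $J$ has an inverse. By Lyapunov's theorem, stability says that some real square matrix $R$ satisfies
$$J^\top R^\top R+R^\top RJ=-\mathrm{Id}.$$
Both conditions are existential and have polynomial size.

**Hardness.** It is known to be $\exists\mathbb R$-hard to decide whether a polynomial takes a positive value on a cube [OW, SS]. We need small coefficients, so we include a proof along the same lines.

**Lemma 8.** It is $\exists\mathbb R$-hard to decide whether a nonzero integer polynomial of degree at most $4$, with coefficients written in unary, takes a positive value on the open unit cube.

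*Proof.* We use two published results.

- It is $\exists\mathbb R$-complete to decide whether a system of equations of the forms $x=1$, $x+y=z$, $xy=1$ has a solution in $[1/2,2]^n$ [AAM].
- Let $n\ge2$. Let $f\in\mathbb Z[u_1,\dots,u_n]$ have degree at most $4$ and coefficients of absolute value at most $H$, where $H\ge6n$. If the minimum of $f$ on $[0,1]^n$ is positive, then it is at least $(16H4^n)^{-n8^n}$. This is a special case of the main theorem of [JPT].

Given a system as in the first result, substitute $x_i=(1+3u_i)/2$, multiply each equation by $4$, and sum the squares. We obtain an integer polynomial $f\ge0$ of degree at most $4$ with polynomially bounded coefficients. It vanishes somewhere on $[0,1]^n$ exactly when the system is solvable.

Put $b_i=2^{1-2^i}$, so that $b_0=1$ and $b_i=b_{i-1}^2/2$. By the second result, we can compute a polynomially bounded $r\ge1$ such that $\min f<b_r$ implies $\min f=0$. With new variables $y_1,\dots,y_r$ and with $y_0=1$, define
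$$g(u,y)=y_r^2-f(u)-\sum_{i=1}^r(4y_i-y_{i-1}^2)^2.$$

If $f$ has a zero in the closed cube, take $y_i=y_{i-1}^2/4$ and take $u$ in the open cube close to that zero. Then $g>0$.

Conversely, suppose $g(u,y)>0$ at a point of the open cube. Then $4y_i<y_{i-1}^2+y_r$ for all $i$. If $y_{i-1}\le\max(b_{i-1},y_r)$, as is true for $i=1$, then
$$4y_i<\max(2b_i,y_r)+y_r\le3\max(b_i,y_r).$$
By induction $y_r<\max(b_r,y_r)$, so $y_r<b_r$. Hence $f(u)<y_r^2<b_r$, and $f$ has a zero in the closed cube. ∎

Given $g$ as in Lemma 8, the network $G_{g,6\Lambda}$ can be constructed in polynomial time. By Proposition 7, it falls under the first case of Theorem 1 if $g$ takes a positive value on the open cube, and under the second case otherwise. This proves all the hardness assertions. ∎

## 6. Proof of Theorem 3

**Proposition 9.** For all sufficiently large $K$, the region $\mathcal R(G_{g,K})$ is homotopy equivalent to $\{u\in(0,1)^k:g(u)>0\}$.

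*Proof.* We use the following fact twice. If $\mathcal B$ is a manifold and $\mathcal U\subset\mathcal B\times\mathbb R^p$ is open with convex fibres, then $\mathcal U$ is homotopy equivalent to its projection to $\mathcal B$. Indeed, a partition of unity glues locally constant sections into a continuous section, and straight lines in the fibres contract $\mathcal U$ onto it.

**Step 1: concavity.** Put $\theta=(\varepsilon,\log v)$. For fixed $c'$, the vector $u$ is constant and
$$\frac{d\theta}{d\xi}=V(u,\theta):=\big(\varepsilon(1-\varepsilon),\ 1,\ (e_{\mu j})\big).$$
We also regard $V$ as a directional derivative in $\theta$. By (8), the functions $\tilde g$, $D$ and $V$ extend smoothly to $u\in[0,1]^k$ and $\theta$ near $0$. None of them depends on $K$.

At $\theta=0$ we have
$$\nabla_\theta D=0,\qquad\operatorname{Hess}_\theta D=\operatorname{diag}\big(1,\tfrac49,\dots,\tfrac49\big).$$
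Hence $V(VD)=V^\top(\operatorname{Hess}_\theta D)V\ge4/9$ there. By compactness, there is $\eta\in(0,1)$ such that
$$\operatorname{Hess}_\theta D\succeq\tfrac13\mathrm{Id}\quad\text{and}\quad V(VD)\ge\tfrac13\qquad\text{for }u\in[0,1]^k,\ \|\theta\|_\infty\le\eta.$$
By (9) and (10), the following hold for all large $K$:

(i) On $\|\theta\|_\infty\le\eta$, the function $E$ is strictly concave in $\theta$, and $V(VE)<0$.

(ii) For $\varepsilon\in(0,1)$, the inequality $E\ge0$ forces $\varepsilon^2+\delta^2\le3\Lambda/K$, and hence $\|\theta\|_\infty<\eta$.

**Step 2: projection to $u$.** Let $\mathcal U=\{(c',\xi):\psi'>0\}$. In the coordinates $(t_0,u,\theta)$, its fibres over $(t_0,u)$ are convex by (i) and (ii). By Lemma 6, they are nonempty exactly when $g(u)>0$. Thus
$$\mathcal U\simeq\{u\in(0,1)^k:g(u)>0\}.$$

**Step 3: projection to $c'$.** Fix $c'$. Every coordinate of $\theta$ increases with $\xi$, and one of them is $\xi-\log t_0$. So $\{\xi:\|\theta\|_\infty<\eta\}$ is a bounded open interval, possibly empty. By (i), $\psi'$ is strictly concave on it. By (ii), $\psi'<0$ outside it.

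There are therefore two possibilities:

- $\psi'\le0$ with at most one zero, so $\psi$ is strictly decreasing;
- $\psi'$ has exactly two zeros $\xi_-<\xi_+$, both simple, and is positive exactly between them.

Let $\mathcal W$ be the set of $c'$ of the second kind. It is the projection of $\mathcal U$, and the fibres are intervals, so $\mathcal U\simeq\mathcal W$. The simple zeros $\xi_\pm$ depend continuously on $c'\in\mathcal W$.

**Step 4: the region.** By (11), equation (7) has at least two solutions exactly when
$$c'\in\mathcal W\quad\text{and}\quad\psi(\xi_-)\le-\log c_*\le\psi(\xi_+).$$
This set of parameters is homeomorphic to $\mathcal W\times[0,1]$. By items 1 and 2 of Proposition 5, $\mathcal R(G_{g,K})$ is homeomorphic to its product with a Euclidean space. ∎

Now embed a given finite simplicial complex linearly in some cube $(0,1)^k$. Take a smooth regular neighbourhood $T\subset(0,1)^k$ [Hi]. This is a compact $k$-dimensional manifold with boundary, homotopy equivalent to the complex. Choose a smooth function $\gamma$ on $[0,1]^k$ that is positive in the interior of $T$, negative outside $T$, and has $0$ as a regular value.

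Let $g$ be a rational polynomial sufficiently close to $\gamma$ in the $C^1$ norm. Every function $(1-\tau)\gamma+\tau g$ with $0\le\tau\le1$ then has $0$ as a regular value and is negative on the boundary of the cube. The resulting isotopy shows that $\{u\in(0,1)^k:g(u)>0\}$ is diffeomorphic to the interior of $T$. Clear denominators and apply Proposition 9. This proves Theorem 3. ∎

By Proposition 5, the multistationarity region in the joint space of rate constants and total concentration is $\mathcal R(G)\times\mathbb R_{>0}$. So Theorem 3 holds for that region as well.

**Scope.** The constructions do not provide weakly reversible or fully open networks. The corresponding questions for those two classes are not settled here.
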